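\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{{\bf A}}
\newcommand{\U}{{\bf U}}
\newcommand{\N}{{\bf N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ham}{\mathcal{H}}

\begin{document}
\title{Dispersionless Limit of the Fully Anisotropic Landau-Lifshitz Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dispersionless limit of the Landau-Lifshitz equation (LLE) is known when two of the three anisotropy constants coincide. We remove this restriction. The limit is an explicit two-component system for the slow modulation of elliptic spin waves. Its Riemann invariants are given by the sum and the difference of two points of an elliptic curve. We construct a Lax representation and linearize the system by a hodograph transform. We then prove that, in an explicit subsonic domain, solutions of the LLE converge to this limit in the energy norm for as long as the limit stays smooth and subsonic. For an easy-plane magnet the same argument justifies the M-LXX equation wherever it is strictly hyperbolic.
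\end{abstract}

\section{Introduction}

A soliton equation usually has a dispersionless limit, a first-order quasilinear system that is again integrable. We study this limit for the LLE
\begin{equation}
\epsilon\A_t=\epsilon^2\A\wedge\A_{xx}+\A\wedge J\A,\qquad \A^2=1,\qquad J=\diag(j_1,j_2,j_3).\label{LLE}
\end{equation}
We put $j_{ik}=j_i-j_k$ and $\A=(\sqrt{1-w^2}\cos\varphi,\sqrt{1-w^2}\sin\varphi,w)$.

Myrzakulova and Myrzakulov \cite{MM} applied the Madelung substitution to (\ref{LLE}) under the assumption $j_1=j_2$. They obtained the M-LXX equation, which in the variables $w$ and $v=\epsilon\varphi_x$ (their $u$ is $1-w^2$) is
\begin{equation}
v_t+[w(v^2-j_{13})]_x=0,\qquad w_t-[(1-w^2)v]_x=0.\label{MLXX}
\end{equation}
Their derivation is formal and gives no Lax pair for (\ref{MLXX}). The Riemann invariants and the Whitham equations of the uniaxial LLE are studied in \cite{Kam,CKP,IKCP,HIH}. All these works use the rotational symmetry. If $j_{12}\neq0$, plane waves are no longer solutions, and the Madelung substitution leaves a term of order one containing $e^{-2iS/\epsilon}$. For this biaxial case the Lax pair \cite{Skl}, the travelling waves \cite{Ves,BLS} and the finite-gap solutions \cite{Bob} are classical, as is the general method of averaging \cite{Whi,FFM,Kri}. However, we have found no explicit dispersionless system for it in the literature.

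Rigorous limits of the LLE are known in the KdV, sine-Gordon and cubic Schr\"odinger regimes \cite{GR,dLG}. The nonlinear validity theorems \cite{DS,BKS,BKZ} for Whitham's equations concern plane waves, which are orbits of a phase symmetry. For general periodic waves there are spectral results, such as \cite{BNR}. The biaxial LLE has no phase symmetry, and our convergence theorem covers its non-harmonic waves with no smallness assumption on the anisotropy or on the modulation.

In Section 2 we describe the waves that replace the plane waves. In Section 3 we present the dispersionless LLE (dLLE) and prove its integrability (Theorems 1--3). Section 4 contains the convergence proofs (Theorems 4 and 5), and Section 5 gives our conclusions.

\section{Spin waves of the LLE}

\subsection{Elliptic waves}

Any non-scalar $J$ can be labelled so that $j_3\neq j_1,j_2$, and we assume this. Consider the curve
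\[
W^2=R(z),\qquad R(z)=(z-j_1)(z-j_2)(z-j_3),
\]
which is the spectral curve of the LLE \cite{Skl}. Take two points $(r,P)$ and $(s,Q)$ on it, with $r,P,s$ real and $r\ne s$. The number $Q$ is real or imaginary. We set
\begin{gather}
\rho=r-s,\qquad c=\frac P\rho,\qquad b=\frac Q\rho,\qquad \gamma=\frac{R'(r)}{2\rho}-c^2,\label{cb}\\
\kappa^2=\frac{j_{13}(j_2-s)}{\rho},\qquad m=\frac{j_{12}(s-j_3)}{j_{13}(s-j_2)},\label{km}\\
a_1^2=\frac{(r-j_1)(s-j_3)}{j_{13}\rho},\quad
a_2^2=\frac{(r-j_2)(s-j_3)}{j_{23}\rho},\quad
a_3=\frac{c\kappa(s-j_3)}{j_{13}j_{23}a_1a_2}.\label{ai}
\end{gather}
We call $(r,P,s)$ admissible if $\kappa,a_1,a_2$ can be taken positive and $m<1$. Then $b\neq0$. The admissible triples form a smooth surface, on which $P\partial_r$ is a smooth nonvanishing vector field. For example, if $j_1>j_2>j_3$, the admissible domains are
\[
\{j_3\le r<j_2,\ s>j_1\},\quad \{r>j_1,\ j_3<s<j_2\},\quad \{j_3\le r<j_2,\ s<j_3\}.
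\]
The waves have the form $\A=\U(X)$ with $X=(x-ct)/\epsilon$ and
\begin{equation}
\U(X)=(a_1\sn\kappa X,\ a_2\cn\kappa X,\ a_3\dn\kappa X),\label{U}
\end{equation}
where the Jacobi functions have parameter $m$. Waves of this type are well known; what matters for us is the parametrization. Primes on $\U$ and on functions of $X$ denote $d/dX$.

\begin{lemma}
We have $\U^2=1$ and
\begin{gather}
\U\wedge(\U''+J\U)+c\U'=0,\label{prof}\\
y:=|\U'|^2=\kappa^2(a_1^2-m\sn^2\kappa X)>0,\qquad \mu:=y+\U\cdot J\U=s-b^2.\label{ymu}
\end{gather}
If $P\ne0$, put $C=P(r-J)^{-1}$ and $D=c-C$. Then
\begin{equation}
\U'=\U\wedge D\U,\qquad \U\cdot D\U=0.\label{top}
\end{equation}
\end{lemma}

\begin{proof}
Formulas (\ref{km}) and (\ref{ai}) give
\[
a_3^2=\frac{(r-j_3)(j_2-s)}{j_{23}\rho},\quad \kappa^2m=-\frac{j_{12}(s-j_3)}\rho,\quad \kappa^2(1-m)=\frac{j_{23}(j_1-s)}\rho .
\]
Hence $a_2^2+a_3^2=a_1^2+(1-m)a_3^2=1$, and so $\U^2=1$. Next,
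\[
\U''=\kappa^2\left[2m\sn^2\kappa X-\diag(1+m,1,m)\right]\U .
\]
It follows that $\U\wedge(\U''+J\U)$ equals
\[
-\rho^{-1}\big(j_{23}(r-j_1)U_2U_3,\ j_{31}(r-j_2)U_3U_1,\ j_{12}(r-j_3)U_1U_2\big).
\]
By (\ref{ai}) this vector is $-c\U'$, where $\U'=\kappa(a_1\cn\dn,-a_2\sn\dn,-ma_3\sn\cn)$. For $P\neq0$ it is also $-c\,\U\wedge D\U$. So $\U\cdot D\U$ is constant, and it vanishes at $X=0$ because $D_i=c(s-j_i)/(r-j_i)$.

The formula for $y$ follows from $y=-\U\cdot\U''$. Its extreme values are $\kappa^2a_1^2$ and $\kappa^2(a_1^2-m)=\kappa^2(1-m)a_2^2$, both positive. Finally, $\mu$ is a first integral of (\ref{prof}), and we evaluate it at $X=0$.
\end{proof}

We shall use the orthonormal frame $\U$, ${\bf t}=\U'/\sqrt y$, ${\bf n}=\U\wedge{\bf t}$. By (\ref{top}),
\begin{equation}
D\U=-\U\wedge\U'=-\sqrt y\,{\bf n}.\label{DU}
\end{equation}
Identities between smooth quantities that are proved for $P\neq0$ extend to $P=0$ by continuity.

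\subsection{Period integrals}

Let $K=K(m)$ and $E=E(m)$ be the complete elliptic integrals. The wavelength $L$, the wave number $k$ and two integrals over a period are
\begin{gather}
L=\frac1k=\frac{4K}{\kappa},\qquad Y=\int_0^L y\,dX=4\kappa\,[E-(1-a_1^2)K],\label{LY}\\
I=-\oint w\,d\varphi=a_1a_2a_3\int_0^{4K}\frac{\dn^2\zeta\;d\zeta}{1-a_3^2\dn^2\zeta}.\label{I}
\end{gather}
We write $\bar y=Y/L$, and $\langle\cdot\rangle$ for the mean over a period. The LLE has the Lagrangian
\begin{equation}
\mathcal L=\epsilon w\varphi_t-e,\qquad e=\tfrac12\epsilon^2|\A_x|^2-\tfrac12\A\cdot J\A.\label{Lag}
\end{equation}

\begin{lemma}
The following identities hold:
\begin{gather}
dY=\tfrac12L\,d\mu+c\,dI,\label{dY}\\
P\partial_rL=\frac{cL}2,\quad Q\partial_sL=\frac Y{2b},\quad P\partial_rI=-\frac Y2,\quad Q\partial_sI=-\frac{bcL}2.\label{der}
\end{gather}
\end{lemma}

\begin{proof}
The wave is a critical point of $\int(e+cw\varphi'+\mu/2)\,dX$ among closed curves with free period. The critical value is $Y-cI$. Therefore $d(Y-cI)=\frac12L\,d\mu-I\,dc$, which is (\ref{dY}).

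At fixed $s$ we have $L\propto|\rho|^{1/2}$, which gives $P\partial_rL$. For $\partial_sL$ we use
\[
R(s)\,\partial_sm=\rho\kappa^2m(1-m),\qquad 2R(s)\,\partial_s\ln\kappa=-\rho\kappa^2(a_1^2-m)
\]
and $2m(1-m)\,dK/dm=E-(1-m)K$. The result is $2R(s)\partial_sL=\rho Y$.

Since $d\varphi\wedge dw$ is the area form, a variation of the parameters gives $\delta I=-\int_0^L\sqrt y\,{\bf n}\cdot\delta\U\,dX$. Varying $\U\cdot D\U=0$ and using (\ref{DU}), we get
\[
\delta I=-\tfrac12\int_0^L\U\cdot(\delta D)\U\,dX .
\]
Now $\partial_sD=c/\rho$ and $P\partial_rD=D^2+(\gamma/c-c)D$. As $|D\U|^2=y$, the last two formulas in (\ref{der}) follow.
\end{proof}

\section{Dispersionless LLE}

\subsection{Conservative form}

The dLLE reads as
\begin{equation}
k_t+(ck)_x=0,\qquad I_t+Y_x=0,\label{dLLE}
\end{equation}
where $c,k,Y,I$ are the functions (\ref{cb}), (\ref{LY}), (\ref{I}) of the unknowns $(r,P,s)$. We first obtain it by Whitham's averaging \cite{Whi}. The proof that it is the actual limit is in Section 4.

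Let the parameters of (\ref{U}) depend on $x,t$, and replace $kX$ by $S/\epsilon$, where $S_x=k$ and $S_t=-ck$. The existence of $S$ is the first equation. Solutions of the LLE obey
\[
\epsilon(w\varphi_x)_t-\epsilon(w\varphi_t)_x=\tfrac12\left(\epsilon^2|\A_x|^2+\A\cdot J\A\right)_x ,
\]
whose average is $(kI)_t+(ckI+\mu/2)_x=0$. By the first equation and (\ref{dY}), this is $I_t+Y_x=0$.

If $j_1=j_2$, then $m=0$, $w=a_3$ and $v=-\kappa$. In this case $2\pi k=\kappa$, $c\kappa=w(j_{13}-\kappa^2)$, $I=2\pi w$ and $Y=2\pi\kappa(1-w^2)$. Thus (\ref{dLLE}) reduces to the M-LXX equation (\ref{MLXX}).

\subsection{Riemann invariants}

Introduce the variables and the commuting vector fields
\[
\lambda^\pm=\frac12\left(\int\frac{dr}P\pm\int\frac{ds}Q\right),\qquad
\partial_\pm=\frac{\partial}{\partial\lambda^\pm}=P\partial_r\pm Q\partial_s .
\]
A subscript $\pm$ means $\partial_\pm$. We put $\D=\partial_t+c\,\partial_x$.

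\begin{theorem}
The dLLE is equivalent to
\begin{equation}
T^\pm:=L_\pm\D\lambda^\pm-Lc_\pm\lambda^\pm_x=0.\label{T}
\end{equation}
Where $\bar y^2\neq b^2c^2$, this is the diagonal system
\begin{equation}
\lambda^\pm_t+V^\pm\lambda^\pm_x=0,\qquad V^\pm=c-2b\,\frac{\gamma\pm bc}{bc\pm\bar y}.\label{V}
\end{equation}
The algebraic functions $z^\pm=\tr J-r-s+(c\mp b)^2$ are also Riemann invariants. Off the two sets $\bar y^2=b^2c^2$ and $\gamma\bar y=b^2c^2$, the system is strictly hyperbolic if $R(s)>0$ and elliptic if $R(s)<0$.
\end{theorem}

\begin{proof}
A monic cubic satisfies $\rho[R'(r)+R'(s)]-2[R(r)-R(s)]=\rho^3$, that is, $\gamma+R'(s)/(2\rho)+b^2=\rho/2$. Differentiating (\ref{cb}) and $\mu=s-b^2$, we then find
\begin{equation}
c_\pm=\gamma\pm bc,\qquad b_\pm=\pm\left(\frac\rho2-c_\pm\right),\qquad \mu_\pm=\pm2b\,c_\pm .\label{cpm}
\end{equation}
From (\ref{der}) we obtain
\begin{equation}
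L_\pm=\frac L{2b}(bc\pm\bar y),\qquad I_\pm=\mp b\,L_\pm.\label{Lpm}
\end{equation}
Together with (\ref{dY}), these formulas give
\begin{align*}
k_t+(ck)_x&=-k^2(\D L-Lc_x)=-k^2(T^++T^-),\\
I_t+Y_x&=\D I+\tfrac12L\mu_x=-b\,(T^+-T^-).
\end{align*}
This proves (\ref{T}) and (\ref{V}). By (\ref{cpm}), $\partial_\mp(c\mp b)=\rho/2$, and hence $\partial_\mp z^\pm=0$. The last assertion follows from
\[
V^+-V^-=4b\,\frac{b^2c^2-\gamma\bar y}{\bar y^2-b^2c^2},
\]
since $V^\pm$ are real for real $b$ and complex conjugate for imaginary $b$.
\end{proof}

Note that $z^\pm$ is the $z$-coordinate of the sum of $(r,P)$ and $(s,\pm Q)$ under the group law of the curve.

\subsection{Hodograph transform}

Consider the linear equation
\begin{equation}
\partial_+(b\chi_-)+\partial_-(b\chi_+)=0,\label{EP}
\end{equation}
or, in real form,
\[
P\partial_r\left(\frac{P}{\rho}\,\partial_r\chi\right)=\partial_s\left(\frac{R(s)}\rho\,\partial_s\chi\right).
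\]
It takes the place of the Euler-Poisson equation of the dispersionless NLS equation. By (\ref{cpm}) and (\ref{Lpm}), the functions $1$, $c$ and $L$ are solutions. The next result is a form of Tsarev's method \cite{Tsa}; for the formulation by critical points see \cite{KKS}.

\begin{theorem}
Let $\chi$ be a real solution of (\ref{EP}). A nondegenerate critical point of the function
\begin{equation}
(r,P,s)\longmapsto \frac{x-ct-\chi}{L}\label{crit}
\end{equation}
depends on $(x,t)$ as a solution of the dLLE, and the critical value is the phase $S$. Conversely, every solution with $\partial(\lambda^+,\lambda^-)/\partial(x,t)\ne0$ is locally a critical point of (\ref{crit}) for some solution $\chi$ of (\ref{EP}).
\end{theorem}

\begin{proof}
Let $S$ be the critical value, so that $S_x=k$ and $S_t=-ck$. For fixed $x,t,S$, the function $B=x-ct-\chi-SL$ solves (\ref{EP}). At the critical point $B=B_\pm=0$. Hence $B_{+-}=0$ there, and $B_{\pm\pm}\neq0$ by nondegeneracy. Differentiating $B_\pm=0$ in $x$ and $t$ gives
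\[
B_{\pm\pm}\lambda_x^\pm=kL_\pm,\qquad B_{\pm\pm}\D\lambda^\pm=c_\pm .
\]
Thus $T^\pm=0$.

Conversely, in the independent variables $(t,S)$ equation (\ref{T}) is $L_\pm\lambda^\pm_t=c_\pm\lambda^\pm_S$. Interchanging dependent and independent variables, we get $L_\pm S_\mp+c_\pm t_\mp=0$. Put $\chi=x-ct-SL$. Since $dx=c\,dt+L\,dS$, we have $\chi_\pm=-tc_\pm-SL_\pm$, which is the critical point condition. The left side of (\ref{EP}) then equals $-b(L_+S_-+c_+t_-+L_-S_++c_-t_+)=0$.
\end{proof}

The variables in (\ref{EP}) separate. Put $\chi=|\rho|^{1/2}Z$ and expand $R(r)$ and $R'(r)$ about $s$. This gives
\[
(P\partial_r)^2Z=\partial_s\big(R(s)\partial_sZ\big)+\tfrac18R''(s)Z .
\]
So $Z=\exp(\nu\int dr/P)\,Z_0(s)$ is a solution whenever $(RZ_0')'+(R''/8-\nu^2)Z_0=0$. For distinct $j_i$ this is a Heun equation.

\subsection{Lax representation}

Let the point $(z,W)$ of the curve be the spectral parameter, and put
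\[
l^\pm=W+c(z-s)\pm b(z-r),\qquad \Omega^2=\frac{l^+l^-}{z-s}.
\]
We work locally where $z\neq s$ and $\Omega\ne0$. As in \cite{FFM,Kri}, the Lax pair is a generating function of conservation laws.

\begin{theorem}
For fixed $(z,W)$, the one-form
\begin{equation}
\varpi=\frac{[W+c(z-s)]\,dL-(z-r)\,dI}{\Omega}\label{form}
\end{equation}
is closed. The dLLE holds if and only if the pair
\begin{equation}
\Psi_x=p:=k\Theta,\qquad \Psi_t=q:=\Omega-ck\Theta\label{Lax}
\end{equation}
is compatible for every $(z,W)$ and every primitive $\Theta$ of $\varpi$. Moreover, the algebraic function $G=(z-r)/\Omega$ solves (\ref{EP}).
\end{theorem}

\begin{proof}
Division by $z-s$ gives
\[
\Omega^2=z^2+2cW+(c^2+\mu-\tr J)z+(\text{a term free of }z,W).
\]
By (\ref{cpm}), the difference $\partial_\pm\Omega^2-2c_\pm l^\pm$ does not depend on $(z,W)$. It vanishes at $(r,-P)$, where $l^+=l^-=0$. Hence
\[
\Omega_\pm=c_\pm g^\pm,\qquad g^\pm:=l^\pm/\Omega .
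\]
Since $cQ=bP$, we also have $\partial_\mp l^\pm=c_\mp(z-s)\pm b_\mp(z-r)$. Therefore
\begin{equation}
\partial_\mp g^\pm=\pm b_\mp G,\qquad g^+-g^-=2bG.\label{g}
\end{equation}
Applying $\partial_+\partial_-$ to the second relation and using the first, we see that $G$ solves (\ref{EP}).

By (\ref{Lpm}), $\varpi=g^+L_+d\lambda^++g^-L_-d\lambda^-$. This form is closed, because
\[
\partial_-(g^+L_+)-\partial_+(g^-L_-)=G\,(2bL_{+-}+b_-L_++b_+L_-)=0 .
\]
Finally,
\[
p_t-q_x=k\left[(g^+-p)T^++(g^--p)T^-\right].
\]
This vanishes when $T^\pm=0$. If it vanishes for two different primitives, then $T^++T^-=0$. Then $bGT^+=0$ as well, so $T^\pm=0$.
\end{proof}

Where $\partial_zp\ne0$, we can solve for $z=\Lambda(p,x,t)$ and write $q=\mathcal M(p,x,t)$. Then $p_t=q_x$ takes the usual form
\[
\Lambda_t=\{\mathcal M,\Lambda\}=\mathcal M_p\Lambda_x-\Lambda_p\mathcal M_x .
\]

\section{Convergence to the dispersionless LLE}

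\subsection{Subsonic waves}

Let $j_1>j_2>j_3$. We call a wave subsonic if
\begin{equation}
j_3\le r<j_2,\qquad s>j_1,\qquad \gamma<-|bc|.\label{sub}
\end{equation}
We show below that its velocity $c$ then lies strictly between $V^+$ and $V^-$. The domain (\ref{sub}) is open in the admissible surface and contains all the static waves $r=j_3$, $s>j_1$. As $s\to j_1$ we have $m\to1$, and the wave becomes a lattice of domain walls. In this limit (\ref{sub}) selects the Bloch branch, with all speeds below the Walker velocity $\sqrt{j_{13}}-\sqrt{j_{12}}$.

Let $x\in\mathbb T=\mathbb R/\mathbb Z$. Fix a smooth subsonic solution of the dLLE on $\mathbb T\times[0,T]$, with phase $S$. We consider those $\epsilon$ for which $\epsilon^{-1}\int_{\mathbb T}k\,dx$ is an integer. In terms of $\theta=kX$, write the wave with the parameters taken at $(x,t)$ as
\[
\varphi=\Phi(\theta;x,t),\qquad w=w_0(\theta;x,t).
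\]
Here $\Phi_\theta<0$. For a small fixed $\delta>0$ we use the coordinates $(\theta,f)$ given by
\begin{equation}
\varphi=\Phi(\theta;x,t),\qquad w=w_0(\theta;x,t)+\frac f{\Phi_\theta},\qquad |f|<\delta,\qquad \theta=\frac S\epsilon+\eta.\label{chart}
\end{equation}
They satisfy $d\varphi\wedge dw=d\theta\wedge df$. For a spin field of this form with periodic $\eta$ and $f$, put
\[
\E(t)=\int_{\mathbb T}\left(\epsilon^2\eta_x^2+f^2+\epsilon^2f_x^2\right)dx .
\]
This controls the $L^2$ distance from $\A$ to the wave profile and the $L^2$ norm of $\epsilon\theta_x-k$.

\begin{theorem}
There are $\epsilon_0,\delta_0,C_0>0$, depending only on the chosen solution of the dLLE, with the following property. Let $\epsilon<\epsilon_0$, and let $\A$ be a smooth solution of (\ref{LLE}) on $\mathbb T\times[0,T']$, $T'\le T$. Suppose that $\A$ has the form (\ref{chart}) at $t=0$, with $\E(0)\le\delta_0\epsilon$. Then it keeps this form, and
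\begin{equation}
\E(t)\le C_0\left(\E(0)+\epsilon^2\right),\qquad 0\le t\le T'.\label{est}
\end{equation}
Let $\mathcal O$ be a smooth function that is a polynomial of degree at most two in its second argument. Then for every $\zeta\in C^1(\mathbb T)$,
\begin{equation}
\left|\int_{\mathbb T}\zeta\left[\mathcal O(\A,\epsilon\A_x)-\langle\mathcal O(\U,\U')\rangle\right]dx\right|\le C_{\mathcal O}\|\zeta\|_{C^1}\left(\E(0)^{1/2}+\epsilon\right).\label{weak}
\end{equation}
\end{theorem}

The data need no correctors, and only their first derivatives enter the hypothesis. For the modulated wave itself $\E(0)=0$. In that case the magnetization $A_3$ and the energy density converge weakly, with rate $\epsilon$, to $\pi a_3/(2K)$ and $\bar y-\mu/2$.

The proof is a modulated energy argument in the tradition of \cite{Bre,LZ}. Positivity of the second variation of a conserved energy is also used in \cite{BdR}, for the stability of periodic KdV waves. Here the positivity comes from an explicit supersolution of a Hill equation.

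\subsection{Normal perturbations of a wave}

In this subsection and the next, the parameters are constant.

\begin{lemma}
The function $y$ satisfies
\begin{equation}
\left(\frac{y'}y\right)'=-2y+\frac{2b^2(c^2-2\gamma)}y+\frac{4b^4c^2}{y^2}.\label{yeq}
\end{equation}
Let $\delta\A$ solve the linearization of (\ref{prof}) about $\U$, with zero variation of the first integral $M=|\A'|^2+\A\cdot J\A$. If $P\neq0$, then $F=-2\sqrt y\,{\bf n}\cdot\delta\A$ solves
\begin{equation}
\left(\frac{F'}y\right)'+\omega F=0,\qquad \omega=2+\frac{2\gamma}y+\frac{4\gamma b^2}{y^2}.\label{Hill}
\end{equation}
\end{lemma}

\begin{proof}
Let $P\ne0$ and $h=\gamma/c$. Then
\[
\tr C=2(c+h),\qquad \tr D=c-2h,\qquad \det D=cb^2 .
\]
Write ${\bf t}'=-\sqrt y\,\U+\sigma{\bf n}$. Differentiating (\ref{DU}) gives
\[
D{\bf t}=\sigma{\bf t}-\frac{y'}{2y}\,{\bf n}.
\]
In the frame $(\U,{\bf t},{\bf n})$ we find $\det D=-y\sigma$, so that $\sigma=-cb^2/y$. The sum of the principal $2\times2$ minors of $D$ is the constant
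\[
-y+\sigma(c-2h-\sigma)-\left(\frac{y'}{2y}\right)^2 .
\]
Its derivative gives (\ref{yeq}), since $y'$ has isolated zeros.

For distinct indices we have $C_iC_k=r-j_l$. This has two consequences. First, $C(\A\wedge D\A)=-\A\wedge J\A$ for all $\A$. Second, $(D+h)^2+J$ is a scalar matrix, because $D+h=\frac12\tr C-C$. Evaluation on $\U$ then gives $D^2+2hD+J=\mu$.

For any curve $\A$ on the sphere put $\N=\A\wedge\A'+D\A$. Then $\A'=(\N-D\A)\wedge\A$, and the two identities give
\begin{align*}
\A\wedge(\A''+J\A)+c\A'&=\N'-C(\A\wedge\N),\\
M-\mu&=|\N|^2-2\N\cdot(D+h)\A .
\end{align*}
On the wave $\N=0$. Since $\N\cdot\A=\A\cdot D\A$, its variation has the form $\delta\N=F\U+\alpha_1{\bf t}+\alpha_2{\bf n}$. The $\U$ and ${\bf t}$ components of $\delta\N'=C(\U\wedge\delta\N)$ are
\[
F'=2\sqrt y\,\alpha_1,\qquad \alpha_1'=\frac{y'}{2y}\,\alpha_1-\sqrt y\,F-(c-2\sigma)\alpha_2 .
\]
The condition $\delta M=0$ is $\sqrt y\,\alpha_2=hF$. Eliminating $\alpha_1$ and $\alpha_2$ gives (\ref{Hill}).
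\end{proof}

Now assume (\ref{sub}), so that $b^2>0$ and $\gamma<0$. Averaging (\ref{yeq}) gives
\[
\bar y>b^2c^2\langle1/y\rangle\ge b^2c^2/\bar y .
\]
By (\ref{V}), $V^+-c$ and $V^--c$ are finite, nonzero and of opposite signs. So the dLLE is strictly hyperbolic in (\ref{sub}), and it has a local smooth solution for all smooth periodic subsonic data.

The function $f_*=y-\gamma$ is positive. By (\ref{yeq}),
\[
-\left(\frac{f_*'}y\right)'-\omega f_*=\Delta,\qquad \Delta:=\frac{2(\gamma^2-b^2c^2)(y+2b^2)}{y^2}>0 .
\]
Therefore every function $f$ satisfies
\begin{equation}
\frac{f'^2}y-\omega f^2=\frac1y\left(f'-\frac{f_*'}{f_*}f\right)^2+\frac\Delta{f_*}f^2+\left(\frac{f_*'}{yf_*}f^2\right)'.\label{pos}
\end{equation}

\subsection{Lagrangian of the wave profile}

In the coordinates $(\theta,f)$, equation (\ref{prof}) is the Euler-Lagrange equation of
\[
H=\tfrac12|\A'|^2-\tfrac12\A\cdot J\A+cf\theta',
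\]
because $w\varphi'-f\theta'$ is a total derivative. Put $\theta'=k+\eta'$ and $\xi=(\eta',f,f')$. Below, all smooth functions of $\theta$ are 1-periodic unless they are multiples of $\theta$ or $\Phi$.

\begin{lemma}
For a subsonic wave and small $\delta$,
\begin{equation}
H=-\tfrac12\mu+Y\theta'+\Gamma(\theta,f)'+\Q,\label{H}
\end{equation}
where $\Q$ is a positive definite quadratic form in $\xi$. The function $\Gamma$ and the coefficients of $\Q$ are smooth in $\theta$, in $|f|\le\delta$ and in the parameters.
\end{lemma}

\begin{proof}
The function $H$ is a quadratic polynomial in $(\eta',f')$. Expand it as
\[
H=H_0+H_1\eta'+H_2f+H_3f'+\dots,\qquad H_i=H_i(\theta).
\]
The remainder is a quadratic form in $\xi$ with coefficients smooth in $(\theta,f)$. The wave $\xi=0$ solves the equation for $f$, so $H_2=k\,\partial_\theta H_3$. Also
\begin{equation}
\theta'H_{\theta'}+f'H_{f'}-H=M/2,\label{Bel}
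\end{equation}
so $kH_1-H_0=\mu/2$. Finally $kH_1=y$, so the mean of $H_1$ is $Y$. Thus
\[
H_0+H_1\eta'=H_1\theta'-\tfrac12\mu,\qquad H_2f+H_3f'=(H_3f)'-(\partial_\theta H_3)\,\eta'f .
\]
This gives (\ref{H}), apart from the positivity.

Let $\Q_0$ be $\Q$ with its coefficients taken at $f=0$ and $\theta=kX$. It is the Lagrangian of the linearized equation (\ref{prof}). By (\ref{Bel}) and (\ref{H}), $\delta M=2k\,\partial\Q_0/\partial\eta'$. The terms of $\Q_0$ that are quadratic in the derivatives are $\frac12|\A_\theta\eta'+\A_ff'|^2$. Here $\A_\theta=\sqrt y\,{\bf t}/k$, and ${\bf n}\cdot\A_f=k/\sqrt y$ because the coordinates preserve area. In particular $F=-2kf$. Completing the square in $\eta'$, we get
\[
\Q_0=\frac{k^2}{2y}\left(\frac{\partial\Q_0}{\partial\eta'}\right)^2+\frac{k^2}{2}\left(\frac{f'^2}y-\tilde\omega f^2\right)+(\beta f^2)'
\]
with smooth periodic $\tilde\omega$ and $\beta$.

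Take any solution of $(f'/y)'+\tilde\omega f=0$, and determine $\eta$ from $\partial\Q_0/\partial\eta'=0$. The pair $(\eta,f)$ solves the linearized equation with $\delta M=0$. By Lemma 3, $\tilde\omega=\omega$ for $P\ne0$, and by continuity also for $P=0$.

By (\ref{pos}), $\Q_0$ is now a positive definite form plus a term $(\tilde\beta f^2)'$. We add $\tilde\beta(\theta)f^2$ to $\Gamma$. The new $\Q$ is positive definite at $f=0$, and hence for $|f|\le\delta$.
\end{proof}

\subsection{Energy estimate}

We now prove Theorem 4. The parameters again depend on $(x,t)$, and we put $\eta'=\epsilon\eta_x$ and $f'=\epsilon f_x$, so that $\E=\int|\xi|^2dx$. By compactness, $\delta$ and all the bounds can be chosen uniformly in $(x,t)$.

\medskip\noindent\emph{Reduction of the Lagrangian.} Substitute (\ref{chart}) into (\ref{Lag}), and use
\[
\epsilon\theta_x=k+\eta',\qquad \epsilon\theta_t=\epsilon\D\eta-c(k+\eta'),\qquad w_0\Phi_\theta=-I+\partial_\theta\Gamma_0,
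\]
where $\Gamma_0$ is periodic. Each derivative that falls on the parameters produces a factor $\epsilon$. We drop total derivatives and functions of $(x,t)$ alone. Lemma 4 then gives
\[
\mathcal L=\epsilon f\,\D\eta-\epsilon(I\eta_t+Y\eta_x)-\Q-\epsilon G_1-\epsilon^2G_2 .
\]
Here $G_1$ is affine in $(\eta',f')$. Its coefficients and $G_2$ are smooth functions of $(\theta,f,x,t)$, independent of $\epsilon$. \emph{The term $I\eta_t+Y\eta_x$ is a total derivative, because $I_t+Y_x=0$.} We drop it too.

At $\xi=0$ we can write $G_1=\langle G_1\rangle+k\,\partial_\theta\Gamma_1$ with $\Gamma_1(\theta;x,t)$ periodic. We have
\begin{equation}
k\,\partial_\theta\Gamma_1=\epsilon\frac{d\Gamma_1}{dx}-\eta'\partial_\theta\Gamma_1-\epsilon\,\partial_x\Gamma_1,\label{avg}
\end{equation}
where $d/dx$ is the total derivative. After changing $G_1$ and $G_2$, we may therefore assume that $G_1$ vanishes at $\xi=0$. So the LLE is the Euler-Lagrange system of
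\begin{equation}
\epsilon f\,\D\eta-\Ham,\qquad \Ham(\theta,\xi;x,t)=\Q+\epsilon G_1+\epsilon^2G_2,\label{red}
\end{equation}
where $G_1$ is a linear form in $\xi$ with smooth coefficients. For some constant $C_1$ and all $\xi$ with $|f|\le\delta$,
\begin{equation}
C_1^{-1}|\xi|^2-C_1\epsilon^2\le\Ham\le C_1(|\xi|^2+\epsilon^2).\label{coer}
\end{equation}

\medskip\noindent\emph{Evolution of $\int\Ham\,dx$.} The equations of motion are
\[
\epsilon\D\eta=\frac{\delta\Ham}{\delta f},\qquad -\epsilon(\D f+c_xf)=\frac{\delta\Ham}{\delta\eta}.
\]
They imply
\[
\frac{\delta\Ham}{\delta\eta}\D\eta+\frac{\delta\Ham}{\delta f}\D f=-c_xf\,\frac{\delta\Ham}{\delta f}.
\]
Since $\D S=0$, we have $\D\theta=\D\eta$, so the fast phase contributes no term of order $1/\epsilon$. Also $\D\eta'=\epsilon(\D\eta)_x-c_x\eta'$, and similarly for $f'$. Integrating by parts, we obtain the exact identity
\begin{align}
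\frac d{dt}\int\Ham\,dx=\int\Big[&\Ham_t+c\Ham_x-\epsilon c_{xx}f\Ham_{f'}\notag\\
&+c_x\big(\Ham-f\Ham_f-\eta'\Ham_{\eta'}-2f'\Ham_{f'}\big)\Big]dx.\label{Noe}
\end{align}
The subscripts on $\Ham$ are partial derivatives of the function $\Ham(\theta,\xi;x,t)$.

By the form (\ref{red}) of $\Ham$, the integrand in (\ref{Noe}) is $O(|\xi|^2+\epsilon^2)$. Gronwall's inequality and (\ref{coer}) give (\ref{est}) for as long as $|f|<\delta$. On that time interval, for $\epsilon\le1$,
\[
\sup_xf^2\le\int f^2dx+2\int|ff_x|\,dx\le\frac{2\E}\epsilon\le2C_0(\delta_0+\epsilon).
\]
The right side is less than $\delta^2/4$ if $\delta_0$ and $\epsilon_0$ are small. By continuity the solution never leaves the chart, and (\ref{est}) holds on $[0,T']$.

\medskip\noindent\emph{Weak limits.} We have
\[
\mathcal O(\A,\epsilon\A_x)=\mathcal O_0(\theta;x,t)+O(|\xi|+|\xi|^2+\epsilon),
\]
where $\mathcal O_0$ is the value of $\mathcal O$ on the wave. Apply (\ref{avg}) to $\mathcal O_0-\langle\mathcal O_0\rangle$ and integrate by parts. With (\ref{est}) this gives (\ref{weak}). \qed

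\subsection{M-LXX equation}

Let $j_1=j_2>j_3$. The characteristic velocities of (\ref{MLXX}) are
\[
2vw\pm\sqrt{(1-w^2)(j_{13}-v^2)}.
\]
In this case the rotational symmetry removes the subsonic restriction.

\begin{theorem}
Let $(\hat v,\hat w)$ be a smooth solution of (\ref{MLXX}) on $\mathbb T\times[0,T]$ with $\hat w^2<1$ and $\hat v^2<j_{13}$. Let $S_x=\hat v$, $S_t=\hat w(j_{13}-\hat v^2)$ and $\epsilon^{-1}\int\hat v\,dx\in2\pi\mathbb Z$. Then the assertion (\ref{est}) of Theorem 4 holds with (\ref{chart}) replaced by $\varphi=S/\epsilon+\eta$, $w=\hat w+f$.
\end{theorem}

\begin{proof}
Substitute into (\ref{Lag}). The term linear in $f$ vanishes by the equation for $S$. The terms linear in $\eta$ form a total derivative by the second equation (\ref{MLXX}). Put $\D=\partial_t+c\,\partial_x$ with $c=2\hat v\hat w$. Then the Lagrangian has the form (\ref{red}), with $G_1=\hat w_xf'/(1-w^2)$. With its coefficients taken at $f=0$,
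\[
2\Q=(1-\hat w^2)\eta'^2+(j_{13}-\hat v^2)f^2+\frac{f'^2}{1-\hat w^2},
\]
which is positive definite. Now $\Ham$ does not depend on $\theta$, so (\ref{Noe}) holds without the condition $\D S=0$. The rest of the proof is unchanged.
\end{proof}

\section{Conclusions}

We have obtained the dispersionless limit (\ref{dLLE}) of the LLE for an arbitrary non-scalar anisotropy. It contains the M-LXX equation as the case $j_1=j_2$. It has explicit Riemann invariants, a Lax representation and a separable hodograph equation.

We have proved convergence to it in the subsonic domain (\ref{sub}), and to the M-LXX equation wherever that equation is strictly hyperbolic. For the other biaxial waves, Theorems 1--3 hold as statements about the system (\ref{dLLE}), but its derivation from the LLE remains formal. We have not treated the solution after the breaking time.

\end{document}
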